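\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\C{\mathbb C}
\def\ddb{i\partial\bar\partial}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[One-sided estimates in K\"ahler quantization]{One-sided $C^{1,\bar1}$ estimates in K\"ahler quantization and H\"older convergence of Bergman potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the estimates of B\l ocki and Darvas for the Bergman metrics of a potential with $a\omega\le\omega_\varphi\le A\omega$, obtaining the bounds $a-C/k$ and $CA^2/a$. We show that an upper bound depending on $A$ alone exists if and only if the dimension is one. In dimension at least three the loss is polynomial, and $C^{1,\alpha}$-convergence can fail for semipositive $C^{1,1}$ potentials. For strictly positive potentials of class $C^s$, we prove the conjectured H\"older convergence when $s\notin(1,2)$, and disprove it for every $s\in(1,2)$ in dimension at least three.
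\end{abstract}
\maketitle

\section{Main results}

\subsection{One-sided estimates for K\"ahler quantization.}
Fix a compact connected complex manifold $X$ of dimension $n$, and a Hermitian line bundle $(L,h)$ whose curvature $\omega=-\ddb\log h$ is K\"ahler. By a \emph{potential} we mean a quasi-psh function $\varphi$ with vanishing Lelong numbers and $\omega_\varphi:=\omega+\ddb\varphi\ge0$. It defines the norm
\[\|\sigma\|_X^2=\int_Xh^k(\sigma,\sigma)e^{-k\varphi}\omega^n,\qquad \sigma\in H^0(X,L^k).\]
If $\{e_j\}$ is an orthonormal basis, the \emph{Bergman kernel} and \emph{Bergman potential} are
\[K^k_\varphi=\sum_jh^k(e_j,e_j),\qquad P^k_\varphi=\frac1k\log K^k_\varphi.\]

For smooth $\varphi$ with $\omega_\varphi>0$, the work of Tian, Catlin, Zelditch and others gives $P^k_\varphi\to\varphi$ in $C^\infty$ \cite{Tian,Catlin,Zelditch}. Assuming only $0<a\omega\le\omega_\varphi\le A\omega$, B\l ocki and Darvas \cite[Theorem 1.1]{BD} proved
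\begin{equation}\label{BD}
\frac{a^{n+1}}{C(1+A^n)}\,\omega\le\omega_{P^k_\varphi}\le\frac{C(1+A^{n+1})}{a^n}\,\omega,\qquad k\ge C/a.
\end{equation}
In the local setting, they asked whether each of these bounds needs only the corresponding bound on $\omega_\varphi$. Our first result improves both sides of \eqref{BD}. Note that $a\le1\le A$ for cohomological reasons.

\begin{thm}\label{main} There is $C=C(X,\omega)$ such that the following hold for all potentials $\varphi$.
\begin{enumerate}[(i)]
\item If $\omega_\varphi\ge a\omega>0$ and $k\ge C/a$, then $\omega_{P^k_\varphi}\ge(a-C/k)\,\omega$.
\item If in addition $\omega_\varphi\le A\omega$, then $\omega_{P^k_\varphi}\le CA^2a^{-1}\omega$. For $n=1$ we have $\omega_{P^k_\varphi}\le CA\,\omega$.
\item If only $0\le\omega_\varphi\le A\omega$, and $k\ge C$, then $\omega_{P^k_\varphi}\le C_Ak\,\omega$. For $n=1$ we have $\omega_{P^k_\varphi}\le C_A\,\omega$. Here $C_A=C(X,\omega,A)$.
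\end{enumerate}
\end{thm}

The leading constant in (i) is optimal, since $\omega_{P^k_\varphi}\to\omega_\varphi$ weakly. The local analogue of (i) is already known: it follows from a lemma of Chen, Liu, Nie and Qu \cite[Lemma 3.2]{CLNQ}, who trace it to earlier work of Liu. We use their idea, and add the moment bounds that give the error $C/k$ on $X$. For explicit bounds on the kernel itself, see Testorf \cite{Testorf}.

\subsection{The upper bound does not decouple.}
The restriction to $n=1$ above is necessary.

\begin{thm}\label{counter}\leavevmode
\begin{enumerate}[(i)]
\item Let $n\ge2$ and $0<\ep_k\to0$. There is $\varphi\in C^\infty(X)$ with $\omega_\varphi\ge0$ such that $\sup_X\tr_\omega\omega_{P^k_\varphi}\ge\ep_k\log k$ for infinitely many $k$.
\item Let $n\ge3$, $\gamma<1/6$ and $5/7<\alpha<1$. There is $\varphi\in C^{1,1}(X)$ with $\omega_\varphi\ge0$ such that $\sup_X\tr_\omega\omega_{P^k_\varphi}\ge k^\gamma$ for infinitely many $k$, and $\{P^k_\varphi\}$ is unbounded in $C^{1,\alpha}$.
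\end{enumerate}
\end{thm}

The proof of (i) also gives a smooth psh function on $\C^n$ whose Demailly approximations on a ball have Levi forms that are not locally uniformly bounded. This answers the question of \cite{BD} about upper bounds in the negative.

Replacing $\varphi$ by $(1-C/k)\varphi$ changes $\omega_{P^k_\varphi}$ by a bounded factor and makes $a=C/k$. Hence the bound in Theorem \ref{main}(ii) must depend on $a$ when $n\ge2$. When $n\ge3$, the factor $a^{-1}$ cannot be replaced by $a^{-\gamma}$ with $\gamma<1/6$. We do not know the optimal exponent, nor whether the loss is polynomial when $n=2$.

\subsection{Quantization in H\"older spaces.}
Write $C^s=C^{m,\alpha}$ when $s=m+\alpha$, $0<\alpha<1$. It is conjectured in \cite[\S1.1]{BD} that $\varphi\in C^s$ implies $P^k_\varphi\to\varphi$ in $C^{s'}$ for all $s'<s$. By Theorem \ref{counter} this is false without strict positivity. With it, the answer depends on $s$.

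\begin{thm}\label{holder}\leavevmode
\begin{enumerate}[(i)]
\item If $\varphi\in C^j(X)$ for an integer $j\ge2$ and $\omega_\varphi>0$, then $P^k_\varphi\to\varphi$ in $C^j$.
\item Let $\varphi\in C^s(X)$, where $s>0$ is not an integer, and let $\omega_\varphi\ge a\omega>0$. If $s\notin(1,2)$, or if $n=1$, then $P^k_\varphi\to\varphi$ in $C^{s'}$ for all $s'<s$.
\item Let $n\ge3$ and $1<s<2$. There are $s'<s$ and $\varphi\in C^s(X)$ with $\omega_\varphi\ge\omega/2$ such that $\{P^k_\varphi\}$ is unbounded in $C^{s'}$.
\end{enumerate}
\end{thm}

In particular, the Bergman metrics converge uniformly to $\omega_\varphi$ as soon as $\varphi$ is $C^2$ and $\omega_\varphi>0$. Earlier results on uniform convergence use more derivatives, or curvature bounds; see \cite{Tian,DMN,Zhou}. The only case of the conjecture left open is $n=2$, $1<s<2$.

\section{Preliminaries}

Throughout, $\omega_0=\ddb|z|^2$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Constants may change from line to line.

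\subsection{Local Bergman kernels.}
For $u$ psh on $\Omega\subset\C^n$, put $\|f\|_\Omega^2=\int_\Omega|f|^2e^{-u}d\lambda$. Taking suprema over $f\in\mathcal O(\Omega)$ with $\|f\|_\Omega\le1$, let
\[K_{\Omega,u}(p)=\sup|f(p)|^2,\qquad \wt K_{\Omega,u}(p;v)=\sup_{f(p)=0}|\partial_vf(p)|^2.\]
Bergman's formula for the Levi form of $\log K_{\Omega,u}$ reads
\[B^2_{\Omega,u}(p;v):=\partial_v\partial_{\bar v}\log K_{\Omega,u}(p)=\wt K_{\Omega,u}(p;v)/K_{\Omega,u}(p).\]
So $B^2_{\Omega,u}$ is unchanged if we add $2\re G$ to $u$, with $G$ holomorphic. It changes by a bounded factor if we add a bounded function.

We use the following standard results on a pseudoconvex domain $\Omega$.

\emph{H\"ormander's estimate} \cite[Corollary 5.3]{DemBook}. If $\ddb u\ge\theta$ for a K\"ahler form $\theta$, then for a $\bar\partial$-closed $(0,1)$-form $\alpha$ one can solve $\bar\partial\gamma=\alpha$ with $\|\gamma\|_\Omega^2\le\int_\Omega|\alpha|_\theta^2e^{-u}d\lambda$, if the right side is finite. The same holds for $L^k$-valued forms on $X$ when $k\omega_\varphi+\operatorname{Ric}\omega\ge\theta$.

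\emph{Demailly's estimates} \cite{D92}. If $\Omega$ is bounded and $B(p,r)\subset\Omega$, then for $C=C(n,\operatorname{diam}\Omega)$,
\begin{equation}\label{dem}
C^{-1}e^{u(p)}\le K_{\Omega,u}(p)\le Cr^{-2n}\exp\sup_{B(p,r)}u.
\end{equation}

\emph{The Ohsawa--Takegoshi theorem} \cite{OT,Ohsawa}. If $u$ is psh on $\C^n$, then a holomorphic function on $\{z_1=0\}$ lying in $L^2(e^{-u})$ has an entire extension in $L^2((1+|z_1|^2)^{-2}e^{-u})$.

We also need \cite[Lemma 2.1]{BD}, in scale invariant form.

\begin{lem}\label{local} Let $\Omega\supset B(p,r)$ be bounded and pseudoconvex, and $u$ psh on $\Omega$. Then $K_{\Omega,u}(p)\asymp K_{B(p,r),u}(p)$ and $\wt K_{\Omega,u}(p;v)\asymp\wt K_{B(p,r),u}(p;v)$, with constants depending only on $n$ and $\operatorname{diam}\Omega/r$.
\end{lem}

\subsection{Moments of the Bergman kernel.}
Part (i) of the next lemma, for linear $F$, is the key step in \cite[Lemma 3.2]{CLNQ}. Part (ii) is a polynomial version of the weighted estimates of Delin \cite{Delin}.

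\begin{lem}\label{moment} Let $\Omega$ be bounded and pseudoconvex, and let $\ddb u\ge\theta\ge b\omega_0$, with $\theta$ K\"ahler and $b>0$. Let $\Pi$ be the Bergman projection, and $\kappa$ the reproducing kernel at $p$, normalized by $\|\kappa\|=1$. Put $\mu=|\kappa|^2e^{-u}d\lambda$ and $\varrho=1+\sqrt b\,|z-p|$.
\begin{enumerate}[(i)]
\item If $F$ is a holomorphic polynomial with $F(p)=0$, then $\int|F|^2d\mu\le\int|\partial F|_\theta^2\,d\mu$.
\item For every $N\in\mathbb N$ there is $C=C(n,N)$ with $\|\varrho^N\kappa\|\le C$ and $\|\varrho^N\Pi g\|\le C\|\varrho^Ng\|$ for all $g\in L^2(e^{-u})$.
\end{enumerate}
\end{lem}

\begin{proof} For $f$ in the Bergman space, $\bar Ff-\Pi(\bar Ff)$ is the minimal solution of $\bar\partial\gamma=f\,\overline{\partial F}$. Hence
\begin{equation}\label{comm}
\|Ff\|^2\le\|\Pi(\bar Ff)\|^2+\int_\Omega|\partial F|_\theta^2|f|^2e^{-u}d\lambda.
\end{equation}
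If $F(p)=0$, then $\langle f,\bar F\kappa\rangle=\langle Ff,\kappa\rangle=0$ for all such $f$. So $\Pi(\bar F\kappa)=0$, which gives (i).

Multiplication by $F$ preserves the Bergman space, so $\Pi(\bar F\,\Pi g)=\Pi(\bar Fg)$. Take $F=b^{N/2}(z-p)^\alpha$ with $|\alpha|=N$, for which $|\partial F|_\theta^2\le C\varrho^{2N-2}$. Then (ii) follows by induction on $N$, using \eqref{comm} with $f=\kappa$ and with $f=\Pi g$.
\end{proof}

\subsection{Passing between $X$ and a coordinate ball.}
Each point of $X$ is the center of a normal chart $B(0,r_0)$ in which
\[h=e^{-g},\qquad g=|z|^2+O(|z|^4),\qquad\omega^n=e^{-\vartheta}d\lambda,\qquad\tfrac12\omega_0\le\omega\le2\omega_0.\]
The radius $r_0$ and the bounds on all derivatives of $g$ and $\vartheta$ are uniform. In such a chart we write
\[\phi=g+\varphi,\qquad u=k\phi+\vartheta,\qquad\cK=K^k_\varphi e^{kg},\]
and we identify sections with functions. Then $\|\cdot\|_X$ is locally the norm with weight $u$, and $\ddb u=k\omega_\varphi+\operatorname{Ric}\omega$. Define $\wt\cK$ like $\wt K$, using global sections. Bergman's formula gives $k\,\omega_{P^k_\varphi}(v,v)=\wt\cK/\cK$.

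The following is a variant of \cite[Lemma 2.3]{BD}.

\begin{lem}\label{extend} Suppose that $k\omega_\varphi+\operatorname{Ric}\omega\ge b\omega$, that $B=B(q,r)\subset B(0,r_0)$, and that $br^2\ge C$. For each $f\in\mathcal O(B)$ with $\|f\|_B<\infty$ there is $\sigma\in H^0(X,L^k)$ with the same $1$-jet at $q$ and
\[\|\sigma\|_X\le\|f\|_B+\frac C{r\sqrt b}\|f\|_{B\setminus B(q,r/2)}.\]
The same holds with $\C^n$ in place of $X$, for a weight with $\ddb u\ge b\omega_0$.
\end{lem}

\begin{proof} Let $\chi$ be a standard cutoff, supported in $B$ and equal to $1$ on $B(q,r/2)$. The function $\psi=(n+1)\chi\log(|z-q|^2/r^2)\le0$ is bounded by a constant outside $B(q,r/2)$, and $\ddb\psi\ge-Cr^{-2}\omega\ge-b\omega/2$. Solve $\bar\partial\gamma=f\bar\partial\chi$ by H\"ormander's estimate with the extra weight $e^{-\psi}$. Then $\gamma$ vanishes to second order at $q$, and $\sigma=\chi f-\gamma$ works.
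\end{proof}

\begin{cor}\label{compare} Let $|q|,r\le r_0/2$. We have $\cK(q)\asymp K_{B(q,r),k\phi}(q)$ and $\wt\cK(q;v)\asymp\wt K_{B(q,r),k\phi}(q;v)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\omega_\varphi\ge a\omega$, $k\ge C/a$ and $r\ge(ka)^{-1/2}$. The constants depend only on $(X,\omega)$.
\item $\varphi$ is bounded and $k\ge C$. The constants depend only on $(X,\omega)$, $r$ and $\sup|\varphi|$.
\end{enumerate}
\end{cor}

\begin{proof} One inequality comes from restriction. For the other, in case (a), use Lemma \ref{extend} with $b=ka/2$ and radius $\max(r,C'(ka)^{-1/2})$, and then Lemma \ref{local}. For (b), apply (a) with radius $r_0/2$ to $(1-C/k)\varphi$, whose weight differs from $k\phi$ by at most $C\sup|\varphi|$. Then use Lemma \ref{local} again.
\end{proof}

\section{The $C^{1,\bar1}$ estimates}

\subsection{The local case.}
The estimate \eqref{BD} comes from bounding $\wt K$ and $K$ separately. We compare them directly.

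\begin{prop}\label{upper} Suppose that $0\le\ddb u\le M\omega_0$ on $B(p,4r)$, where $Mr^2\ge1$, and let $|v|=1$. Then $B^2_{B(p,2r),u}(p;v)\le C_nM^2r^2$. If $n=1$, then $B^2_{B(p,2r),u}(p;v)\le CM$.
\end{prop}

\begin{proof} We first note that for $\rho\le2r$ there is $G\in\mathcal O(B(p,\rho))$ with
\begin{equation}\label{gauge}
|u-2\re G|+\rho\,|\nabla(u-2\re G)|\le CM\rho^2\quad\text{on }B(p,\rho).
\end{equation}
By scaling and mollifying, assume $\rho=M=1$ and $u$ smooth. The Poincar\'e lemma on $B(p,3/2)$ gives $\ddb u=d\beta$, with $\beta$ real and $|\beta|\le C$. Solve $\bar\partial w=\beta^{0,1}$ with $\|w\|_{L^2}\le C$. Then $u_0=2\operatorname{Im}w$ satisfies $\ddb u_0=\ddb u$. Interior estimates for the Laplacian bound $u_0$ in $C^1(B(p,1))$, which proves \eqref{gauge}.

Taking $\rho=2r$, we may assume that $u$ has Lipschitz constant $R=CMr\ge1/r$ on $B(p,2r)$. For holomorphic $f$ and $z\in B(p,r)$, Cauchy's estimate gives
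\[|\partial_vf(z)|^2e^{-u(z)}\le CR^{2n+2}\|f\|^2_{B(z,1/R)}.\]
Integrating in $z$ yields $\|\partial_vf\|^2_{B(p,r)}\le CR^2\|f\|^2_{B(p,2r)}$. Thus $\wt K_{B(p,2r),u}(p;v)\le CR^2K_{B(p,r),u}(p)$, and Lemma \ref{local} gives the first claim.

If $n=1$ and $f(p)=0$, write $f=(z-p)f_1$ and take $\rho=M^{-1/2}$ in \eqref{gauge}. Outside $B(p,\rho/2)$ we have $|f_1|^2\le4M|f|^2$. The circle means of $|f_1e^{-G}|^2$ increase with the radius, so $\|f_1\|_{B(p,\rho/2)}\le C\|f_1\|_{B(p,\rho)\setminus B(p,\rho/2)}$. Hence $\|f_1\|^2\le CM\|f\|^2$ on $B(p,2r)$. Since $f_1(p)=f'(p)$, the second claim follows.
\end{proof}

\subsection{The compact case.}

\begin{proof}[Proof of Theorem \ref{main}]
We work at the center of a normal chart, with $|v|=1$.

(i) We have $\ddb u\ge b\omega$ with $b=ka-C$, which we may assume to be large. Apply Lemma \ref{moment} on $\Omega=B(0,r_0)$ with $p=0$, $\theta=b\omega$ and $F=\langle z,v\rangle$. Since $|\partial F|^2_\theta\le b^{-1}(1+C|z|^2)$, the function $f=F\kappa$ satisfies
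\[\|f\|^2_\Omega\le b^{-1}(1+C/b),\qquad\|f\|^2_{\Omega\setminus B(0,r_0/2)}\le Cb^{-2}.\]
Lemma \ref{extend} gives a section $\sigma$ with $\sigma(0)=0$, $\|\sigma\|_X^2\le b^{-1}(1+C/b)$ and $|\partial_v\sigma(0)|^2=K_{\Omega,u}(0)\ge\cK(0)$. Therefore
\[k\,\omega_{P^k_\varphi}(v,v)\ge\frac b{1+C/b}\ge ka-C.\]

(ii) Combine Corollary \ref{compare}(a) with Proposition \ref{upper} for $k\phi$, taking $M=2kA$ and $r=(ka)^{-1/2}$.

(iii) Normalize $\sup\varphi=0$. Green's formula gives $|\varphi|\le CA$. Apply (ii), with $a=C/k$, to $(1-C/k)\varphi$. Its Bergman metric is comparable to that of $\varphi$, with constants depending on $A$.
\end{proof}

\section{Estimates for higher derivatives}

\subsection{The Euclidean case.}
Put $\cP_k\psi=k^{-1}\log K_{\C^n,k\psi}$. We differentiate this function by translating the weight.

\begin{prop}\label{tame} Let $j\ge2$, $T\ge1$ and $\psi\in C^j(\C^n)$. Suppose that $\ddb\psi\ge a\omega_0>0$ and $|D^l\psi|\le MT^{l-2}$ for $2\le l\le j$. Then, with $C=C(n,j,a,M)$,
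\[|D^j\cP_k\psi|\le CT^{j-2}.\]
If $T=1$ and $\varpi$ is a concave modulus of continuity for $D^2\psi,\dots,D^j\psi$, then
\[|D^j(\cP_k\psi-\psi)|\le C\varpi(k^{-1/2}).\]
\end{prop}

\begin{proof} Let $\Omega=B(0,R)$, and put $\cF(U)=\log K_{\Omega,U}(0)$ for real $U\in C(\overline\Omega)$. Let $\Pi,\kappa,\mu$ be as in Lemma \ref{moment}, for the weight $U$ and the point $0$. The inner product with weight $U+V$ is represented on the Bergman space by $\Pi e^{-V}\Pi$, so
\[\cF(U+V)-\cF(U)=\log\big\langle(\Pi e^{-V}\Pi)^{-1}\kappa,\kappa\big\rangle.\]
Thus $\cF$ is real analytic, and $\cF'(U)V=\int V\,d\mu$. The derivative $\cF^{(m)}(U)[V_1,\dots,V_m]$ is a universal linear combination of products of terms $\langle\Pi W_1\cdots\Pi W_l\kappa,\kappa\rangle$. Here the $W$'s are products of the $V_i$, and each $V_i$ is used once in total. If $\ddb U\ge ka\omega_0$, Lemma \ref{moment}(ii) therefore gives
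\begin{equation}\label{multi}
|\cF^{(m)}(U)[V_1,\dots,V_m]|\le C\prod_{i=1}^m\sup_\Omega\frac{|V_i|}{\varrho^2},\qquad\varrho=1+\sqrt k\,|z|,
\end{equation}
with $C$ independent of $R$ and $k$. For real affine $H$ we have $\cF(U+H)=\cF(U)+H(0)$. So when $m\ge2$, we may subtract an affine function from each $V_i$ before using \eqref{multi}.

Let $U_p=k\psi(p+\cdot)$, and let $\partial^\alpha$ be a real derivative of order $j$ in $p$. By the chain rule, $\partial^\alpha\cF(U_p)$ is the sum of $k\int\partial^\alpha\psi(p+z)\,d\mu$ and of terms
\[\cF^{(m)}(U_p)[V_1,\dots,V_m],\qquad V_i=k\,\partial^{\alpha_i}\psi(p+\cdot),\quad m\ge2,\quad|\alpha_i|\ge1,\quad\textstyle\sum\alpha_i=\alpha.\]
For $i=1,2$ we subtract $V_i(0)$, leaving at most $C\sqrt k\,T^{|\alpha_i|-1}\varrho$. For $i\ge3$ we have $|\alpha_i|\le j-2$, and we subtract the affine Taylor polynomial, leaving at most $CT^{|\alpha_i|}\varrho^2$. So every term is bounded by $CkT^{j-2}$.

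For the second claim, note that $\varpi(|z|)\le\varrho\,\varpi(k^{-1/2})$. The first term thus differs from $k\partial^\alpha\psi(p)$ by at most $Ck\varpi(k^{-1/2})$. In the other terms, subtract from $V_1$ its affine Taylor polynomial. This leaves at most $Ck|z|\varpi(|z|)\le C\sqrt k\,\varpi(k^{-1/2})\varrho^2$, so these terms obey the same bound.

As $R\to\infty$, $\cF(U_p)=\log K_{B(p,R),k\psi}(p)$ decreases to $k\cP_k\psi(p)$, which is finite by Lemma \ref{extend}. Both estimates pass to the limit in the sense of distributions.
\end{proof}

\subsection{The compact case.}
Let $\varphi\in C^2(X)$ with $\omega_\varphi>0$, and put $r=r_0/4$. Take $\chi\in C_c^\infty(B(0,r_0))$ equal to $1$ on $B(0,2r)$. Take a smooth convex function $\Xi$ that vanishes on $[0,r^2]$, has positive derivative beyond $r^2$, and is eventually affine. For a large constant $C$, the functions
\[\psi_k=\chi\cdot(\phi+\vartheta/k)+C\,\Xi(|z|^2)\]
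are uniformly strictly psh on $\C^n$ for large $k$. They are as regular as $\varphi$, and $k\psi_k=u$ on $B=B(0,r)$.

\begin{lem}\label{transfer} On $B(0,r/4)$, every derivative of $g+P^k_\varphi-\cP_k\psi_k$ is $O(k^{-N})$ for all $N$.
\end{lem}

\begin{proof} Let $K'$ be either $\cK$ or $K_{\C^n,k\psi_k}$, and put $E=K_{B,u}-K'$. For $|q|<r/2$, apply Lemma \ref{extend} on $B(q,r/2)$ to the normalized reproducing kernel of $B$ at $q$. By Lemma \ref{moment}(ii), its norm outside $B(q,r/4)$ is $O(k^{-N})$. Hence $0\le E\le C_Nk^{-N}K_{B,u}$ on $B(0,r/2)$.

Restriction to $B$ is a contraction, so the polarization $E(z,w)$, holomorphic in $(z,\bar w)$, is a positive semidefinite kernel. In particular $|E(z,w)|^2\le E(z)E(w)$, and likewise for $K_{B,u}$.

Fix $|q|<r/4$ and subtract from $u$ its affine Taylor polynomial at $q$. This does not affect $E/K_{B,u}$. By \eqref{dem} we then have $C^{-1}\le K_{B,u}\le Ck^n$ on $B(q,k^{-1/2})$. Cauchy's estimates for the polarizations show that, at $q$, each derivative of $K_{B,u}$ grows at most polynomially in $k$, while each derivative of $E$ is $O(k^{-N})$. So all derivatives of $\log(K'/K_{B,u})$ are $O(k^{-N})$, for both choices of $K'$.
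\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}(i), (ii)]
For H\"older continuous $\varphi$, Corollary \ref{compare}(b) and \eqref{dem} give
\begin{equation}\label{C0}
|P^k_\varphi-\varphi|\le Ck^{-1}\log k.
\end{equation}
Part (i) follows from \eqref{C0}, Lemma \ref{transfer} and the second claim of Proposition \ref{tame}. For (ii) there are three cases. In the first two we bound $P^k_\varphi$ in $C^s$, which suffices by \eqref{C0} and interpolation.

\emph{Case $s=j+\alpha$, with $j\ge2$ and $0<\alpha<1$.} Mollify $\psi_k$ at a small scale $\ep$, using a kernel whose moments of orders $1,\dots,j$ vanish. The result $\psi_{k,\ep}$ is uniformly strictly psh, and
\[|\psi_k-\psi_{k,\ep}|\le C\ep^s,\qquad|D^l\psi_{k,\ep}|\le C\ \ (2\le l\le j),\qquad|D^{j+1}\psi_{k,\ep}|\le C\ep^{\alpha-1}.\]
Monotonicity of $\cP_k$ gives $|\cP_k\psi_k-\cP_k\psi_{k,\ep}|\le C\ep^s$. Proposition \ref{tame}, with $T^{j-1}=\ep^{\alpha-1}$, gives $|D^{j+1}\cP_k\psi_{k,\ep}|\le C\ep^{\alpha-1}$. So the $(j+1)$-st differences of $\cP_k\psi_k$ with step of length $\ep$ are $O(\ep^s)$, uniformly in $k$. Together with the sup bound from \eqref{C0}, this is the standard characterization of a local $C^s$ bound. Now use Lemma \ref{transfer}.

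\emph{Case $s<1$.} Put $\ell=k^{-1/s}$. The weights $k\phi(q+\cdot)$ and $k\phi(q'+\cdot)$ differ by at most $Ck|q-q'|^s$. Corollary \ref{compare}(b) therefore gives
\[|\log\cK(q)-\log\cK(q')|\le Ck|q-q'|^s+C.\]
This is the required bound when $|q-q'|\ge\ell$. It also shows that $\cK\asymp\cK(q)$ on $B(q,\ell)$. Cauchy's estimate then gives $|\nabla\log\cK|\le C/\ell$, which handles $|q-q'|\le\ell$.

\emph{Case $n=1$, $1<s<2$.} Let $\phi_\ell$ be the standard radial mollification of $\phi$ at scale $\ell=k^{-1/s}$. Then $k|\phi-\phi_\ell|\le C$ and $|D^2\phi_\ell|\le C\ell^{s-2}$. Proposition \ref{upper} for $k\phi_\ell$ and Corollary \ref{compare}(b) give $0\le\Delta(g+P^k_\varphi)\le C\ell^{s-2}$. So $w=g+P^k_\varphi-\phi_\ell$ satisfies $|w|\le C\ell^s\log k$ and $|\Delta w|\le C\ell^{s-2}$. Interior estimates on discs of radius $\ell$ give $\|w\|_{C^{s'}}\le C\ell^{s-s'}\log k\to0$ for $1<s'<s$. Finally, $\phi_\ell\to\phi$ in $C^{s'}$.
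\end{proof}

\section{The counterexamples}

\subsection{Inserting a local model into $X$.}

\begin{lem}\label{insert} Let $1<s\le2$, let $r>0$ be small, and fix a normal chart. Let $v$ be smooth and psh on $B(0,5)$, with $\|v\|_{C^s}\le M$. There are $\eta=\eta(X,\omega,r,s,M)>0$ and $C=C(X,\omega,s)$ with the following property. For each $\delta\le r/8$ there is $\varphi\in C_c^\infty(B(0,r))$ with $\|\varphi\|_{C^s}\le C$ such that:
\begin{enumerate}[(a)]
\item if $s=2$, then $\omega_\varphi\ge0$, and $g+\varphi=\eta\delta^2v(z/\delta)+\mathrm{const}$ on $B(0,2\delta)$;
\item if $s<2$, then $\omega_\varphi\ge\omega/2$, and $\varphi=\eta\delta^sv(z/\delta)+\mathrm{const}$ on $B(0,2\delta)$.
\end{enumerate}
\end{lem}

\begin{proof} Let $W_0$ be a regularized maximum of $|z|^s$ and $(5/2)^s$. It is constant on $B(0,2)$ and equals $|z|^s$ for $|z|\ge3$. Take $\chi\in C_c^\infty(B(0,4))$ equal to $1$ on $B(0,3)$. As $v$ is psh, $\ddb(\chi v)\ge-CM\omega_0$. So $W=W_0+\eta_0\chi v$ is psh for small $\eta_0=\eta_0(n,s,M)$. The functions $W_\delta=\delta^sW(z/\delta)$ are psh, bounded in $C^s(B(0,1))$, and equal to $|z|^s$ for $|z|\ge4\delta$.

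Let $\chi_r$ be a standard cutoff, supported in $B(0,r)$ and equal to $1$ on $B(0,r/2)$. In case (a), take $\varphi=W_\delta-|z|^2-\chi_r\cdot(g-|z|^2)$. The last term is $O(r^2)$ in $C^2$, so $\omega_\varphi\ge0$. In case (b), take $\varphi=\eta_1\chi_rW_\delta$, with $\eta_1$ small in terms of $r$.
\end{proof}

\subsection{A smooth example.}
The idea is the Bohr--Sommerfeld condition. Our weight is flat along a family of long annuli, and holomorphic functions favor those with nearly trivial holonomy. Halfway between two such annuli the kernel has two competing parts, and this makes the Bergman metric large.

\begin{proof}[Proof of Theorem \ref{counter}(i)]
\emph{Step 1: the weight.} Choose $\ell_j\ge3\ell_{j-1}+2$, with $\ell_0=1$, so large that $\ep_k\le j^{-2}$ for all $k\ge e^{\ell_j}$. Let $\xi$ be smooth and convex on $\mathbb R$, with $\xi(y)=\max(y,0)$ for $|y|\ge1$. Put
\[\Psi(y)=\sum_{j\ge1}e^{-j\ell_j}\xi(y+3\ell_j+1),\qquad v(z,w)=|w|^2e^{\Psi(\log|z|^2)}.\]
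As a function of $z$, the $j$-th summand has local $C^l$ norm $O(e^{(2l+1-j)\ell_j})$. So $v$ is smooth and psh on $\C^2$. On $[-3\ell_j,-\ell_j]$ the function $\Psi$ is affine, with slope $m_j\asymp e^{-j\ell_j}$.

Fix a large $j$ and write $\ell=\ell_j$, $m=m_j$. Let $y_0=-2\ell$ and $z_0=e^{-\ell}$. Let $\Lambda$ be any real number with $R\le\Lambda m^2\ell\le2R$, where the absolute constant $R$ is chosen below. Note that $1/m=o(\Lambda)$ and $\log\Lambda\le Cj\ell$.

\emph{Step 2: the kernel.} On the bounded pseudoconvex domain $\Omega=\{|z|<1,\ v<2\}$, the monomials form an orthogonal basis for the weight $\Lambda v$. With $\tau=v(z_0,w)$, this gives
\[K_{\Omega,\Lambda v}(z_0,w)=\frac1{\pi^2|z_0w|^2}\sum_{N\ge1}\frac{b_N\tau^N}{\gamma_N},\qquad\gamma_N=\int_0^2x^{N-1}e^{-\Lambda x}dx,\]
where
\[b_N=\sum_{p\ge1}\frac1{I_{p,N}},\qquad I_{p,N}=\int_{-\infty}^0e^{p(y-y_0)-N(\Psi(y)-\Psi(y_0))}dy.\]
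Let $\mathbb P_\tau$ be the probability distribution on $\mathbb N$ proportional to $b_N\tau^N/\gamma_N$. Then
\begin{equation}\label{var}
B^2_{\Omega,\Lambda v}((z_0,w);\partial_w)=|w|^{-2}\operatorname{Var}(\mathbb P_\tau).
\end{equation}

\emph{Step 3: a gap in the distribution.} Choose an integer $p_0$ such that $N_*=(p_0+\frac12)/m$ satisfies $|N_*-\Lambda|\le1/m$. With $p_-=p_0$ and $p_+=p_0+1$, let
\[J=\Big\{N:|N-N_*|\le\frac1{4m}\Big\},\qquad J_\pm=\Big\{N:\frac1{2\ell}\le p_\pm-Nm\le\frac1\ell\Big\}.\]
Then $J$ lies between $J_-$ and $J_+$, and all three sets are within $2/m$ of $\Lambda$. Also $\#J\le1/m$ and $\#J_\pm\ge1/(4m\ell)$.

Integrating only over $|y-y_0|\le\ell$ gives $I_{p,N}\ge e^{|p-Nm|(\ell-1)}$. Hence $b_N\le Ce^{-\ell/4}$ on $J$. Convexity gives $\Psi(y)-\Psi(y_0)\ge m(y-y_0)$, so $I_{p_\pm,N}\le2e^2\ell$ for $N\in J_\pm$. Hence $b_N\ge1/(C\ell)$ on $J_\pm$.

For $|N-\Lambda|\le2/m$, Markov's inequality gives $\gamma_N\asymp\Gamma(N)\Lambda^{-N}$, and $0\le(\log\Gamma)''(N)\le2/\Lambda$. On this range, $\log(\tau^N/\gamma_N)$ is therefore within $C+C\ell/R$ of an affine function of $N$. An affine function is monotone, so its values on $J$ are at most its minimum on one of $J_\pm$. It follows that, for all $\tau\in(0,2)$,
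\[\mathbb P_\tau(J)\le C\ell^2e^{C\ell/R-\ell/4}\le\tfrac12,\]
provided that $R$, and then $j$, are large.

\emph{Step 4: conclusion.} By \eqref{dem}, $\log K_{\Omega,\Lambda v}=\Lambda v+O(\log\Lambda)$ on compact subsets of $\Omega$. The function $\log\sum b_N\tau^N/\gamma_N$ is convex in $\log\tau$, and its derivative is the mean of $\mathbb P_\tau$. So this mean is $\Lambda(\tau+o(1))$, and it equals $N_*$ for some $\tau\in[\frac12,\frac32]$. For this $\tau$ we have $\operatorname{Var}(\mathbb P_\tau)\ge1/(32m^2)\ge\Lambda\ell/(64R)$. By \eqref{var},
\[\Lambda^{-1}B^2_{\Omega,\Lambda v}((z_0,w);\partial_w)\ge\frac\ell C\ge\frac{\log\Lambda}{Cj},\]
at a point of a fixed compact subset of $\Omega$.

If $n>2$, replace $\Omega$ by its product with a ball of radius $1/2$, and let $v$ be independent of the new variables. The kernel then factors. In all cases $\Omega\subset B(0,2)$, and Lemma \ref{local} gives the local statement made after Theorem \ref{counter}.

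Now take $\varphi$ from Lemma \ref{insert}(a), and choose integers $k_j$ such that $\Lambda=k_j\eta\delta^2$ is admissible for the index $j$. Lemma \ref{local} and Corollary \ref{compare}(b) give $\sup\tr_\omega\omega_{P^{k_j}_\varphi}\ge(Cj)^{-1}\log k_j$. For large $j$ we have $k_j\ge e^{\ell_j}$, so this exceeds $\ep_{k_j}\log k_j$.
\end{proof}

\subsection{An example with polynomial growth.}
A holomorphic function restricted to the cusp $(\zeta^2,\zeta^3)$ has no linear term in $\zeta$. We build a weight for which functions of small norm are, along the cusp, close to multiples of $(1-ct\zeta)e^{ct\zeta}$. This is the classical Baker--Akhiezer function of the cuspidal cubic (see \cite{SW}). Its zero moves with $t$ and forces a near-zero of the Bergman kernel.

\begin{prop}\label{cusp} Let $1<s\le2$. Let $\nu=6d$, where $d\in\mathbb N$ satisfies $\nu(s-1)\ge1$, and let $\beta<(\nu+1)/(\nu s)$. For large $\Lambda$ there are smooth psh functions $v_\Lambda$ on $\C^3$, bounded in $C^s(B(0,5))$, points $q_\Lambda\to0$ and radii $0<\ell_\Lambda\le\Lambda^{-\beta}$ with $\ell_\Lambda\to0$, such that $K=K_{B(0,1),\Lambda v_\Lambda}$ satisfies
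\[\min_{|\xi|=\ell_\Lambda}\frac{K(q_\Lambda+(\xi,0,0))}{K(q_\Lambda)}\to\infty\qquad\text{as }\Lambda\to\infty.\]
\end{prop}

\begin{proof}
\emph{Step 1: the weight.} Use coordinates $(t,x,y)$ and the dilations $S_\rho(t,x,y)=(\rho^\nu t,\rho^2x,\rho^3y)$. Fix a small $\ep\in(0,1/(6\nu))$, and put $m=\nu s(1+\ep)>\nu+1$. Let
\[\Phi=|t|^2+|y^2-x^3|^{2d},\qquad Q_0=|t|^2+|x|^{6d}+|y|^{4d},\]
\[Q=1+|x|^2+|y|^2+Q_0,\qquad\Theta=(1+\Phi Q^\ep)^{s/2}.\]
The functions $\Phi$ and $Q_0$ are homogeneous of degree $2\nu$. The function $\Theta$ is smooth and psh, and $\log Q$ is strictly psh. Take a smooth $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put
\[H=\chi(\Phi/Q_0)\,(1-\chi(Q_0))\,ty/x.\]
Since $\Phi=Q_0$ on $\{xy=0\}$, $H$ is smooth. On $\{Q_0>\frac12\}$ it is homogeneous of degree $\nu+1$, and holomorphic outside the cone $\Gamma=\{\frac14\le\Phi/Q_0\le\frac12\}$.

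As $\rho\to\infty$, $\rho^{-m}\Theta\circ S_\rho$ converges in $C^2$ near $\Gamma\cap\{Q_0=1\}$ to $e^U$, where $U=\frac s2(\log\Phi+\ep\log Q_0)$. This limit is strictly psh on $\Gamma$. Indeed, $(t,x^{3d},y^{2d})$ are local coordinates there, so the null space of $\ddb\log Q_0$ is spanned by the generator of the dilations, and $\partial U$ does not vanish on this vector.

Since $m>\nu+1$, it follows that $\ddb\Theta\ge\pm2\,\ddb\re H$ outside a compact set. On that set we use $\log Q$. So for some $c\in(0,1)$ the function
\[u'=\Theta+\ep\log Q+2c\re H\]
is psh. Define $u=u'+\Theta$, and for $\Lambda=\rho^m$ let $v_\Lambda=\Lambda^{-1}u\circ S_\rho$.

\emph{Step 2: the $C^s$ bound.} The functions $R^{-m}u\circ S_R$, $R\ge1$, are bounded in $C^s$ on compact subsets of $\C^3\setminus0$. For the term $\Theta$, this is because $R^{-m}\Theta\circ S_R=|Y_R|^s$, where
\[Y_R=\big(R^{-\nu(1+\ep)},\ tQ_R^{\ep/2},\ (y^2-x^3)^dQ_R^{\ep/2}\big),\qquad Q_R=R^{-2\nu}Q\circ S_R,\]
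is bounded in $C^2$ there. The other terms are clear.

A dyadic partition of unity now gives $u=\sum_{i\ge0}2^{im}u_i\circ S_{2^{-i}}$. The $u_i$ are bounded in $C^s$, and for $i\ge1$ they are supported in a fixed compact subset of $\C^3\setminus0$. As $\nu$ is the largest weight and $m>\nu s$,
\[\|v_\Lambda\|_{C^s(B(0,5))}\le C\sum_{2^i\le C\rho}(2^i/\rho)^{m-\nu s}\le C.\]

\emph{Step 3: restriction to the cusp.} Let $\rho$ be large, $\tau=\rho^{-\nu\ep}$ and $\Omega=S_\rho B(0,1)$. Substitute $x=\zeta^2+\xi$ and $y=\zeta x$, on the region
\[|t|<2\tau,\qquad\rho/4<|\zeta|<\rho/2,\qquad|\xi|<\tau\rho^{-4}.\]
This maps the region injectively into $\Omega$, with real Jacobian $|x|^2\asymp\rho^4$. We have $y^2-x^3=-x^2\xi$, so $\Phi\le C\tau^2$, while $Q^\ep\asymp\tau^{-2}$. Thus $\Theta\le C$ and $H=t\zeta$ on the region, and
\[e^{-u}\ge C^{-1}\tau^2|e^{-ct\zeta}|^2.\]

For $f\in\mathcal O(\Omega)$, put $G(t,\zeta)=f(t,\zeta^2,\zeta^3)e^{-ct\zeta}$. Apply the mean value inequality to $fe^{-ct\zeta}$ on polydiscs of radii $(\tau,\rho/12,\tau\rho^{-4})$. For $|t|\le\tau$ and $|\zeta|=\rho/3$ it gives
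\[\|f\|_\Omega^2\ge C^{-1}\,\tau^2\cdot\rho^4\cdot(\tau^2\rho^2\tau^2\rho^{-8})\,|G(t,\zeta)|^2.\]
By the maximum principle, $|G|\le C\rho\tau^{-3}\|f\|_\Omega$ for $|t|\le\tau$ and $|\zeta|\le\rho/3$.

The linear Taylor polynomial of $G$ in $\zeta$ is $f(t,0,0)(1-ct\zeta)$. By Cauchy's estimates, the remainder is at most $C|\zeta|^2\rho^{-1}\tau^{-3}\|f\|_\Omega$ for $|\zeta|\le\rho/6$. Put
\[t_0=\tau/2,\qquad\zeta_0=1/(ct_0),\qquad\ell_0=\rho^{-1}\tau^{-5}.\]
Then $\ell_0=o(\tau)$ and $\zeta_0=o(\rho)$. We obtain
\begin{equation}\label{BA}
\big|e^{-t/t_0}f(t,\zeta_0^2,\zeta_0^3)-f(t,0,0)(1-t/t_0)\big|\le C\ell_0\|f\|_\Omega,\qquad|t|\le\tau.
\end{equation}
In particular, $K_{\Omega,u}(t_0,\zeta_0^2,\zeta_0^3)\le C\ell_0^2$.

\emph{Step 4: the kernel at nearby points.} We have $u'(0,x,y)\ge|y^2-x^3|^{ds}$. In weighted polar coordinates, $\int_{\C^2}\exp(-|y^2-x^3|^{ds})\,d\lambda$ becomes an integral of $|y^2-x^3|^{-5/3}$ over a sphere. This is finite, since $y^2-x^3$ has only simple zeros away from the origin, and $5/3<2$.

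Also $e^{-\Theta}\le C(1+|t|^2)^{-2}$. The Ohsawa--Takegoshi theorem for $u'$ therefore gives an entire function $f$, independent of $\rho$, with $f(0,x,y)=1$ and $\int_{\C^3}|f|^2e^{-u}d\lambda<\infty$.

For large $\rho$ we have $|f(t,0,0)|\ge\frac12$ on $|t|\le\tau$. On the circle $|t-t_0|=\ell_0$ we have $|1-t/t_0|=2\ell_0/\tau$, so \eqref{BA} yields
\[K_{\Omega,u}(t,\zeta_0^2,\zeta_0^3)\ge C^{-1}\ell_0^2\tau^{-2}.\]
The ratio to the value at the center is at least $\tau^{-2}/C\to\infty$. It remains to rescale. Take $q_\Lambda=S_\rho^{-1}(t_0,\zeta_0^2,\zeta_0^3)$ and $\ell_\Lambda=\rho^{-\nu}\ell_0=\rho^{-\nu-1+5\nu\ep}$. For small $\ep$ we have $\ell_\Lambda\le\Lambda^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{counter}(ii) and \ref{holder}(iii)]
For the first theorem, take $s=2$, $\nu=6$ and $\beta$ close to $7/12$. For the second, take any admissible $\nu$, and $\beta>1/s$. Regard $v_\Lambda$ as a function on $D=B^3(0,1)\times B^{n-3}(0,1)\subset B(0,2)$, independent of the last $n-3$ variables. The conclusion of Proposition \ref{cusp} then holds for $K_{D,\Lambda v_\Lambda}$.

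Choose disjoint small balls in $X$, of radii $r_j$, each centered in its own normal chart. Let $\eta_j$ be the constant of Lemma \ref{insert} for the $j$-th ball. Given a large integer $k_j$, put
\[\delta_j=r_j/8\ \ (s=2),\qquad\delta_j=k_j^{-1/2}\ \ (s<2),\qquad\Lambda_j=k_j\eta_j\delta_j^s.\]
Let $\varphi_j$ be given by Lemma \ref{insert} for $v_{\Lambda_j}$ and $\delta_j$, and let $\varphi=\sum\varphi_j$. The supports are disjoint. So $\varphi\in C^{1,1}$ with $\omega_\varphi\ge0$ if $s=2$, and $\varphi\in C^s$ with $\omega_\varphi\ge\omega/2$ if $s<2$. The norm of $\varphi$ is bounded independently of the choice of the $k_j$.

Work in the $j$-th chart, with $k=k_j$. On $B(0,2\delta_j)$ we have
\[k\phi=\Lambda_jv_{\Lambda_j}(z/\delta_j)+\mathrm{const}+O(1),\]
where for $s<2$ we used $kg=O(1)$. Apply Lemma \ref{local}, together with Corollary \ref{compare}(b) if $s=2$ and Corollary \ref{compare}(a) if $s<2$. For $q$ near $0$, we find that $\cK(\delta_jq)$ is comparable to a constant multiple of $K_{D,\Lambda_jv_{\Lambda_j}}(q)$. The comparison constants may depend on $j$, but not on any of the $k_i$.

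So if $k_j$ is large, there is a circle in a complex line on which $\log\cK=k(g+P^k_\varphi)$ exceeds its value at the center by at least $1$. Its radius is $\delta_j\ell_{\Lambda_j}\le C_jk^{-\beta'}$, where
\[\beta'=\beta\ \ (s=2),\qquad\beta'=\tfrac12+\beta\big(1-\tfrac s2\big)>\tfrac1s\ \ (s<2).\]
Comparing the mean over this circle with the value at the center gives, for $1<s'<2$,
\[\sup_X\tr_\omega\omega_{P^k_\varphi}\ge C_j^{-1}k^{2\beta'-1},\qquad\|P^k_\varphi\|_{C^{s'}}\ge C_j^{-1}k^{\beta's'-1}-C.\]

If $s=2$, choose $\beta<7/12$ with $2\beta-1>\gamma$ and $\beta(1+\alpha)>1$, and take $s'=1+\alpha$. If $s<2$, choose $s'\in(1,s)$ with $\beta's'>1$. In both cases, taking each $k_j$ large enough in terms of $j$ and $C_j$ completes the proof.
\end{proof}

\end{document}
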